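\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\newcommand{\B}{\mathcal{B}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\MC}{\mathsf{MC}}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\emptyset}{\varnothing}

\title[The Kapranov--Voevodsky map]{The Kapranov--Voevodsky map: \\ contractions, sections, and counterexamples}
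\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 06A07; Secondary: 52B05, 52C40}
\keywords{Higher Bruhat orders, higher Stasheff--Tamari orders, cyclic polytopes, maximal chains, contractions of posets.}

\begin{document}

\begin{abstract}
We study the map of Kapranov and Voevodsky from the higher Bruhat order $\B(n,d)$ to the higher Stasheff--Tamari order $\St(n+2,d+1)$.
Gorsky and Williams proved that it is a contraction of posets for $d=2$ and conjectured the same for all $d$, strengthening the conjecture from 1991 that it is surjective.
We show that the map is a contraction if $d\leq 3$ or $n\leq 2d+2$, and that it is not surjective in any other case.
Both conjectures are therefore false, the smallest counterexample being a triangulation of the five-dimensional cyclic polytope with thirteen vertices.
We also show that the map is a quotient by a weak order congruence exactly when $d\leq 2$ or $n\leq 2d+2$.
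To treat $d=3$, we extend the contraction theorem of Gorsky and Williams from polygonal lattices to a class of posets which need not be lattices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A permutation of $\{1,\dots,n\}$ determines a triangulation of the polygon with vertices $0,1,\dots,n+1$: cut off the vertices one at a time, in the order in which the permutation lists them.
This gives a lattice quotient from the weak Bruhat order to the Tamari lattice.
Each of these lattices begins a tower of posets, in which the elements at one level are equivalence classes of maximal chains at the level below.
The towers are the higher Bruhat orders $\B(n,d)$ of Manin and Schechtman \cite{ms} and the higher Stasheff--Tamari orders $\St(n+2,d+1)$ on triangulations of cyclic polytopes \cite{kv,er}.
By passing repeatedly to maximal chains, Kapranov and Voevodsky \cite{kv} obtained order-preserving maps
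\[
f\colon \B(n,d)\to \St(n+2,d+1).
\]

They conjectured that $f$ is always surjective.
The map was studied by Rambau \cite{rambau} and by Thomas \cite{thomas}, who proved surjectivity for $d\leq 2$.
A related map $\B(n,d)\to\St(n,d-1)$ is known to be a quotient map in all dimensions \cite{rs,williams}, but the question for $f$ is recorded as open in \cite{williams,gw}.
The strongest result on $f$ of which we are aware is due to Gorsky and Williams.
Their main theorem \cite[Theorem~A]{gw} says that a quotient of suitably labelled polygonal lattices induces a \emph{contraction} on equivalence classes of maximal chains: a surjection with connected fibres along which covering relations lift.
They deduce that $f$ is a contraction for $d=2$ \cite[Corollary~8.7]{gw}, and conjecture that it is one for all $n$ and $d$ \cite[Conjecture~8.9]{gw}.

We decide both conjectures for every pair $(n,d)$.
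Throughout, $n>d\geq 1$.

\begin{introthm}[{Theorems~\ref{thm:small}, \ref{thm:two}, \ref{thm:three}, and~\ref{thm:counter}}]\label{thm:A}
The following are equivalent.
\begin{enumerate}
\item The map $f\colon\B(n,d)\to\St(n+2,d+1)$ is a contraction of posets.
\item The map $f$ is surjective.
\item We have $d\leq 3$ or $n\leq 2d+2$.
\end{enumerate}
\end{introthm}

The mechanism behind the counterexamples is as follows.
We construct a triangulation in the image of $f$ which admits two independent flips, one at each end of the vertex set.
A further $d+1$ of its simplices impose a chain of implications on any preimage, running from one end to the other.
Once both flips have been performed, the two ends of this chain contradict each other.
No computer calculation is needed.

A further conjecture asserts that $f$ is a quotient by a \emph{weak order congruence}, meaning that it is surjective on relations as well as on elements; see \cite[Theorem~4.10]{kv} and \cite[Remark~8.8]{gw}.
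This fails one dimension earlier.

\begin{introthm}[{Theorems~\ref{thm:small}, \ref{thm:two}, \ref{thm:counter}, and~\ref{thm:relation}}]\label{thm:B}
The following are equivalent.
\begin{enumerate}
\item The map $f\colon\B(n,d)\to\St(n+2,d+1)$ has an order-preserving section.
\item The map $f$ is a quotient by a weak order congruence.
\item We have $d\leq 2$ or $n\leq 2d+2$.
\end{enumerate}
\end{introthm}

The case $d=2$ answers \cite[Problem~8.10]{gw} positively in linearly oriented type~$A$.

The case $d=3$ of Theorem~\ref{thm:A} is out of reach of \cite[Theorem~A]{gw}, because $\B(n,2)$ is not in general a lattice \cite{ziegler}.
We keep the strategy of \cite{gw}, which is to lift polygon moves, but show that it needs neither meets nor joins.
We replace polygonal lattices by \emph{polygon-connected} posets and lattice quotients by \emph{adjoint quotients}; see Definition~\ref{def:adjoint}.
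Write $\MC(P)$ for the set of maximal chains of~$P$.

\begin{introthm}[{Section~\ref{sect:lifting}}]\label{thm:C}
Let $q\colon P\to Q$ be an adjoint quotient of finite bounded posets, with $P$ polygon-connected.
Let $\alpha\colon\MC(P)\to P'$ and $\beta\colon\MC(Q)\to Q'$ be surjections onto posets, and let $q'\colon P'\to Q'$ be order-preserving with $q'(\alpha(C))=\beta(q(C))$ for all $C\in\MC(P)$.
Suppose that
\begin{enumerate}
\item $\alpha$ sends chains related by a polygon move to comparable elements;
\item each fibre of $\beta$ is connected by polygon moves;
\item each covering relation of $Q'$ is the image under $\beta$ of a polygon move.
\end{enumerate}
Then $q'$ is a contraction of posets.
\end{introthm}

For polygonal lattices this gives the poset form of the contraction in \cite[Theorem~A]{gw}, without the hypothesis of polygon-completeness (Remark~\ref{rem:gw}).
To apply it to $\B(n,2)$ we rely on theorems of Felsner and Weil \cite{fw} and of McConville \cite{mcconville}.
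Our sections of $f$ are built from Thomas's embedding of the higher Stasheff--Tamari orders into the higher Bruhat orders \cite{thomas}.

\subsection*{Organisation of the paper}
Section~\ref{sect:posets} is purely order-theoretic and contains the proof of Theorem~\ref{thm:C}.
In Section~\ref{sect:map} we describe $f$ explicitly.
We treat the range $n\leq 2d+2$ in Section~\ref{sect:small} and the range $d\leq 3$ in Section~\ref{sect:low}.
Section~\ref{sect:counter} gives the counterexamples, which depend only on Section~\ref{sect:map}, and completes the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.

\section{Poset quotients and maximal chains}\label{sect:posets}

In this section we lift polygon moves along maps of posets which need not be lattices.

\subsection{Background}

All posets are finite, and $\lessdot$ denotes a covering relation.
Let $q\colon P\to Q$ be an order-preserving surjection.
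It is a \emph{contraction} if its fibres are connected subposets and every covering relation of $Q$ is the image of one of $P$.
It is a \emph{quotient by a weak order congruence} if every relation $y<y'$ of $Q$ is the image of a relation $x<x'$ of $P$.
A \emph{section} of $q$ is a map $s\colon Q\to P$ with $qs=\mathrm{id}$.

An interval is a \emph{polygon} if it has exactly two maximal chains and these meet only at its endpoints.
A \emph{polygon move} changes a maximal chain by replacing one side of a polygon with the other.
A set of maximal chains is \emph{connected by polygon moves} if any two of its members are joined by a sequence of polygon moves within the set.

\subsection{Lifting polygon moves}\label{sect:lifting}

We first note that covering relations lift as soon as relations do.

\begin{lemma}\label{lem:covers}
Let $q\colon P\to Q$ be order-preserving.
If $x<x'$ and $q(x)\lessdot q(x')$, then the latter relation is the image of a covering relation.
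In particular, if $q$ has connected fibres and an order-preserving section, then it is a contraction.
\end{lemma}
\begin{proof}
A maximal chain of $[x,x']$ maps onto $\{q(x),q(x')\}$, so one of its steps is as required.
\end{proof}

\begin{definition}\label{def:adjoint}
A bounded poset is \emph{polygon-connected} if the set of maximal chains of each interval is connected by polygon moves.
An order-preserving map $q\colon P\to Q$ of bounded posets is an \emph{adjoint quotient} if it sends each covering relation to a covering relation or an equality, and has an order-preserving section $s$ with $sq(x)\leq x$ for all $x\in P$.
\end{definition}

\begin{lemma}\label{lem:criterion}
Let $P$ be a bounded poset in which $[x,y]$ is a polygon whenever the open interval $(x,y)$ is non-empty and disconnected.
Then $P$ is polygon-connected.
\end{lemma}
\begin{proof}
We use induction on the size of $[x,y]$, and may assume that $(x,y)$ is non-empty and connected.
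Any two maximal chains of $[x,y]$ are then joined by a sequence of maximal chains in which consecutive terms share some $z\in(x,y)$.
Now apply the induction hypothesis to $[x,z]$ and $[z,y]$.
\end{proof}

The next lemma extends \cite[Lemmas~2.6, 2.9, and~2.11]{gw}.

\begin{lemma}\label{lem:lifting}
Let $q\colon P\to Q$ be an adjoint quotient, with $P$ polygon-connected.
Then $C\mapsto q(C)$ is a surjection $\MC(P)\to\MC(Q)$, its fibres are connected by polygon moves, and every polygon move in $Q$ is the image of a polygon move in~$P$.
\end{lemma}
\begin{proof}
The image of a maximal chain is maximal by the condition on covering relations.
For a chain $K$ of $P$, let $\MC_K$ be the set of maximal chains containing $K$.
It is non-empty and, since $P$ is polygon-connected, it is connected by polygon moves.
If $q(K)=D$ is a maximal chain, then $\MC_K$ lies in the fibre over $D$.
Taking $K=s(D)$ gives surjectivity.

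Let $C=\{x_0\lessdot\dots\lessdot x_r\}$ lie over $D$.
For $0\leq t\leq r+1$, consider the chain
\[
K_t=\{sq(x_0),\dots,sq(x_{t-1}),x_t,\dots,x_r\}.
\]
Each $K_t$ maps onto $D$, and $K_t\cup K_{t+1}$ is a chain because $sq(x_t)\leq x_t$.
Thus $\MC_{K_t}$ meets $\MC_{K_{t+1}}$.
As $K_0=C$ and $K_{r+1}=s(D)$, the chain $C$ is joined to $\MC_{s(D)}$ within the fibre.
Hence the fibre is connected.

Finally, let $D$ and $D'$ be related by a polygon move.
They are the only maximal chains containing $D\cap D'$, so $\MC_{s(D\cap D')}$ maps onto $\{D,D'\}$.
This set is connected, so it contains a polygon move from a chain over $D$ to a chain over~$D'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The map $q'$ is surjective by Lemma~\ref{lem:lifting}.
By that lemma and (2), for $y\in Q'$ the set of $C\in\MC(P)$ with $\beta(q(C))=y$ is connected by polygon moves.
Its image under $\alpha$ is the fibre of $q'$ over $y$, which is therefore connected by (1).
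If $y\lessdot y'$, then (3), Lemma~\ref{lem:lifting}, and (1) give comparable preimages $x$ and $x'$.
Since $q'$ is order-preserving, $x<x'$, and Lemma~\ref{lem:covers} applies.
\end{proof}

\begin{remark}\label{rem:gw}
Polygonal lattices are polygon-connected \cite[Fact~2.2]{gw}.
A lattice quotient is an adjoint quotient by \cite[Lemma~2.5]{gw}, with $s$ choosing the minimum of each fibre.
Given a forcing-consistent polygonal edge labelling, let $P'$ and $Q'$ be the posets obtained by collapsing the two preorders of \cite[Theorem~3.8(1)]{gw}.
These preorders are generated by orienting every non-square polygon move and identifying chains related by square moves, so (1)--(3) hold.
Hence $P'\to Q'$ is a contraction, whether or not the labelling is polygon-complete.
\end{remark}

\section{The Kapranov--Voevodsky map}\label{sect:map}

We now introduce the two families of posets and the description of $f$ with which we will work.

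\subsection{Background}

Intervals of integers are written $[a,b]$, and $[n]=[1,n]$.
We write $X_{>y}=\{x\in X\mid x>y\}$ and omit braces around singletons in unions and differences.
The symbol $[\mathrm{P}]$, for a statement $\mathrm{P}$, is $1$ if $\mathrm{P}$ holds and $0$ otherwise.
A family $U$ of sets is identified with its indicator function, with values $U(Y)\in\mathbb{Z}/2$.
All congruences $\equiv$ are modulo~$2$.

\subsubsection{Higher Bruhat orders}

Let $U\subseteq\binom{[n]}{d+1}$.
The \emph{word} of $Z\in\binom{[n]}{d+2}$ is the sequence of letters $U(Z\setminus z)$, listed in increasing order of $z\in Z$.
A word is \emph{monotone} if it changes value at most once, and $U$ is \emph{consistent} if all its words are monotone.
The \emph{higher Bruhat order} $\B(n,d)$ is the poset of consistent families whose covering relations $U\lessdot U\cup\{Y\}$ add a single set.
Any totally ordered ground set may be used in place of~$[n]$.

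A total order on $\binom{[n]}{d}$ is \emph{admissible} if, for each $Y\in\binom{[n]}{d+1}$, the sets $Y\setminus y$ appear either in decreasing or in increasing order of $y$.
Its \emph{inversion set} consists of those $Y$ for which they appear in increasing order.

\begin{fact}[{\cite{ms}, \cite[Theorem~4.1]{ziegler}}]\label{fact:bruhat}
The elements of $\B(n,d)$ are precisely the inversion sets of admissible orders on $\binom{[n]}{d}$.
The poset $\B(n,d)$ has minimum $\emptyset$ and maximum $\binom{[n]}{d+1}$.
\end{fact}

Recording the order in which sets are added identifies maximal chains of $\B(n,d)$ with admissible orders on $\binom{[n]}{d+1}$.
Taking inversion sets thus gives a surjection $\alpha\colon\MC(\B(n,d))\to\B(n,d+1)$.

\subsubsection{Higher Stasheff--Tamari orders}

For $\delta\geq 2$, the cyclic polytope $C(n+2,\delta)$ has vertices $(i,i^2,\dots,i^\delta)$ for $i\in[0,n+1]$.
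We regard a triangulation as the set of its $\delta$-simplices, and a simplex as a subset of $[0,n+1]$.
A facet $V\setminus v$ of a simplex $V$ is \emph{lower} if $|V_{>v}|$ is even and \emph{upper} otherwise.

If $|V|=\delta+2$, then $\conv V\subseteq\mathbb{R}^\delta$ has exactly two triangulations, given by the lower facets and by the upper facets of $V$.
If a triangulation of $C(n+2,\delta)$ contains one of these, then exchanging it for the other gives a triangulation.
This is the \emph{flip at $V$}, and it is \emph{increasing} if it removes the lower facets.
The \emph{higher Stasheff--Tamari order} $\St(n+2,\delta)$ is the poset of triangulations whose covering relations are the increasing flips \cite{kv,er}.
For simplices $\sigma,\sigma'$ of a triangulation, write $\sigma\to\sigma'$ if an upper facet of $\sigma$ is a lower facet of~$\sigma'$.

\begin{fact}[{\cite[Theorem~1.1 and Section~5]{rambau}}]\label{fact:rambau}
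The poset $\St(n+2,\delta)$ is bounded, and its minimum consists of the $\sigma$ such that $|\sigma_{>v}|$ is even for all $v\notin\sigma$.
The sets $V$ at which a maximal chain $D$ flips form a triangulation $\beta(D)\in\St(n+2,\delta+1)$.
For every $T\in\St(n+2,\delta+1)$, the relation $\to$ on $T$ is acyclic, and its linear extensions are precisely the sequences of flips of the maximal chains in $\beta^{-1}(T)$.
\end{fact}

We will use the following elementary observation twice.

\begin{lemma}\label{lem:two_simplices}
Let $T,T'\in\St(n+2,\delta)$, and let $\sigma,\sigma'\in T$ be equal or have no common facet.
If $T\setminus\{\sigma,\sigma'\}\subseteq T'$, then $T=T'$.
\end{lemma}
\begin{proof}
Any further simplex of $T'$ lies in $\conv\sigma\cup\conv\sigma'$.
Its interior cannot be disconnected by removing a face of codimension at least two, so it lies in one of the two simplices.
The vertices are in convex position, so it equals that simplex.
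\end{proof}

\subsection{Description of the map}

The description below is a form of those in \cite{rambau,thomas}, and the parity rule is the one which locates the cubes of the corresponding zonotopal tiling \cite[Theorem~2.1]{thomas}.
We give proofs in order to fix conventions.

\begin{definition}\label{def:f}
Let $U\subseteq\binom{[n]}{d+1}$ and $X\in\binom{[n]}{d}$.
An element $y\in[n]\setminus X$ \emph{blocks} $X$ if
\[
U(X\cup y)\equiv|X_{>y}|.
\]
The extra vertices $0$ and $n+1$ block every $X$.
Let $f(U)$ be the set of simplices $X\cup\{a,b\}$, with $a<\min X$ and $b>\max X$, such that $a$ and $b$ block $X$ but no element strictly between them does.
We call $X$ the \emph{core} of this simplex.
\end{definition}

Thus $X$ is a core if and only if no element between $\min X$ and $\max X$ blocks it, and it is then the core of exactly one simplex.

\begin{lemma}\label{lem:local}
Let $Y\in\binom{[n]}{d+1}$, $a<\min Y$, and $b>\max Y$.
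Suppose that $a$ and $b$ block every $d$-subset of $Y$, and that no $z\notin Y$ with $a<z<b$ blocks any.
Then the simplices of $f(U)$ with core contained in $Y$ are the lower facets of $V=Y\cup\{a,b\}$ if $Y\notin U$, and its upper facets if $Y\in U$.
\end{lemma}
\begin{proof}
An element $y\in Y$ fails to block $Y\setminus y$ if and only if $U(Y)\equiv|V_{>y}|$.
In that case $Y\setminus y$ is the core of $V\setminus y$.
Otherwise it is not a core, unless $y=\min Y$, when it is the core of $V\setminus a$, or $y=\max Y$, when it is the core of $V\setminus b$.
These last two cases occur when $U(Y)\equiv d\equiv|V_{>a}|$ and when $U(Y)\equiv 0=|V_{>b}|$, respectively.
So we obtain exactly the facets $V\setminus v$ with $|V_{>v}|\equiv U(Y)$.
\end{proof}

\begin{lemma}\label{lem:flip}
Let $U\in\B(n,d)$ and $Y\in\binom{[n]}{d+1}$.
\begin{enumerate}
\item If $z\in[n]\setminus Y$ and the word of $Y\cup z$ stays monotone when $U(Y)$ is changed, then $z$ blocks all of the $d$-subsets of $Y$ or none of them.
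\item Suppose that $U\lessdot U'=U\cup\{Y\}$.
If some $z\notin Y$ with $\min Y<z<\max Y$ blocks a $d$-subset of $Y$, then $f(U)=f(U')$.
Otherwise $f(U')$ is obtained from $f(U)$ by replacing the lower facets of $Y\cup\{a,b\}$ by its upper facets, where $a<\min Y$ and $b>\max Y$ are the nearest elements blocking the $d$-subsets of~$Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the word must be constant on each side of the position $z$, with different constants if both sides are non-empty.
Hence $U((Y\cup z)\setminus y)+[y>z]$ is independent of $y\in Y$.
So is $|(Y\setminus y)_{>z}|+[y>z]$, and the claim follows.

In (2), the only change is whether $y$ blocks $Y\setminus y$, for $y\in Y$.
If $z$ exists, then it blocks every $Y\setminus y$ by (1).
It lies either between two elements of $Y\setminus y$, or between $y$ and the whole of $Y\setminus y$.
In both cases the change has no effect on $f$.
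If $z$ does not exist, apply (1) and Lemma~\ref{lem:local}.
\end{proof}

\begin{proposition}\label{prop:f}
Definition~\ref{def:f} gives a map $f\colon\B(n,d)\to\St(n+2,d+1)$ which sends each covering relation to a covering relation or an equality.
Moreover, $f(\alpha(C))=\beta(f(C))$ for every $C\in\MC(\B(n,d))$.
\end{proposition}
\begin{proof}
We have $X\cup\{a,b\}\in f(\emptyset)$ if and only if $|X_{>y}|$ is odd for all $y\notin X$ with $a<y<b$, and either $a=0$ or $d$ is even.
This describes the minimum in Fact~\ref{fact:rambau}.
Exchanging parities shows likewise that $f$ preserves the maximum.
The first claim now follows from Fact~\ref{fact:bruhat} and Lemma~\ref{lem:flip}(2).

Let $U\lessdot U\cup\{Y\}$ be a step of $C$, and put $\widehat U=\alpha(C)$.
For $y\in Y$ and $z\in[n]\setminus Y$, the definition of the inversion set gives $U((Y\cup z)\setminus y)\equiv\widehat U(Y\cup z)+[y>z]$.
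So $z$ blocks $Y\setminus y$ in $U$ if and only if it blocks $Y$ in $\widehat U$.
By Lemma~\ref{lem:flip}(2), this step maps to a flip exactly when $Y$ is the core of a simplex of $f(\widehat U)$, and the flip is then at that simplex.
\end{proof}

For $d=1$, an element $y$ blocks $\{x\}$ exactly when it comes after $x$ in the permutation, so $f$ is the classical map from the introduction.
Proposition~\ref{prop:f} is the recursion on maximal chains which defines the Kapranov--Voevodsky map \cite[Section~4]{thomas}, so $f$ is that map.
Conventions which differ by complementing inversion sets or reversing orders do not affect our results.

\subsection{Moving one element}

The next lemma lets us change, one at a time, the sets blocked by a given element.
It expresses the cyclic symmetry of the set of consistent families.

\begin{lemma}\label{lem:sweep}
Let $K\subseteq[n]$ be a non-empty interval and $E=[n]\setminus K$.
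Let $U\subseteq\binom{[n]}{d+1}$ have consistent restriction to $E$.
There is a total order $\prec$ on $\binom{E}{d}$, depending only on this restriction, with the following property.
For $k\in K$ and $N\in\binom{E}{d+1}$, the word of $N\cup k$ is monotone if and only if the $d$-subsets of $N$ blocked by $k$ form an initial segment of $\binom{N}{d}$ under~$\prec$.
\end{lemma}
\begin{proof}
To \emph{rotate} a word, move its last letter to the front and complement that letter.
A word is monotone if and only if its rotation is.
Reorder $E$ by moving the elements greater than $K$ to the front.
Let $p(N)$ be the number of elements of $N$ greater than $K$, and put $U^*(N)=U(N)+p(N)$.
For $M\in\binom{E}{d+2}$ we have $U^*(M\setminus x)\equiv U(M\setminus x)+[x>K]+p(M)$.
So, up to adding a constant, the words of $U^*$ in the new order are iterated rotations of words of $U$, and $U^*$ is consistent.
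By Fact~\ref{fact:bruhat}, it is the inversion set of an admissible order~$\prec$.

For $x\in N$, let
\[
c_x=[k\text{ blocks }N\setminus x]\equiv U((N\cup k)\setminus x)+[x>K]+p(N)+1.
\]
Rotate the word of $N\cup k$ until the position $k$ comes first, and add $p(N)+1$ to every letter.
The result is $U^*(N)$ followed by the $c_x$ in the new order.
It is monotone if and only if the $x$ with $c_x=1$ come first, when $U^*(N)=1$, or come last, when $U^*(N)=0$.
In both cases this says that the blocked sets are initial under~$\prec$.
\end{proof}

\section{Ground sets of size at most \texorpdfstring{$2d+2$}{2d+2}}\label{sect:small}

The aim of this section is the following result.

\begin{theorem}\label{thm:small}
If $n\leq 2d+2$, then $f\colon\B(n,d)\to\St(n+2,d+1)$ has an order-preserving section and is a contraction.
\end{theorem}

\subsection{Background}

Let $\Gamma=\{\frac12,\frac32,\dots,n+\frac12\}$, and write $y^\pm=y\pm\frac12$.
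A subset $\{g_0<\dots<g_{r-1}\}$ of $\Gamma$ \emph{interlaces} a simplex $\{v_0<\dots<v_r\}$ if $v_i<g_i<v_{i+1}$ for all $i$.
The following is Thomas's description of triangulations by snug partitions \cite{thomas_snug}, together with his map to the higher Bruhat orders \cite{thomas}.
We prove it in the form we need.
It holds for all $n$ and~$d$.

\begin{proposition}\label{prop:tau}
Let $T\in\St(n+2,d+1)$.
Every $H\in\binom{\Gamma}{d+1}$ interlaces a unique simplex $\sigma_T(H)\in T$, and there is a consistent family $\tau_T\subseteq\binom{\Gamma}{d+2}$ such that
\begin{equation}\label{eq:tau}
\tau_T(H\cup g)\equiv|\sigma_T(H)_{>g}|\qquad\text{for all $H$ and all $g\in\Gamma\setminus H$.}
\end{equation}
The map $T\mapsto\tau_T$ to $\B(n+1,d+1)$ is order-preserving.
\end{proposition}
\begin{proof}
The simplices of the minimum are the disjoint unions of pairs $\{i,i+1\}$, together with the vertex $0$ if $d$ is odd.
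The set $H=\{h_0<\dots<h_d\}$ interlaces only the one whose pairs surround $h_d,h_{d-2},\dots$.
So \eqref{eq:tau} holds with $\tau_T=\emptyset$.

Suppose that the claims hold for $T$, and let $T'$ be its increasing flip at $V=\{v_0<\dots<v_{d+2}\}$.
Let $J_i=\{g\in\Gamma\mid v_i<g<v_{i+1}\}$.
A set $H$ interlaces a facet of $V$ if and only if it meets all but one of the $J_i$.
If it misses $J_j$, then it interlaces exactly the facets $V\setminus v_j$ and $V\setminus v_{j+1}$, of which one is lower and one is upper.
Hence $\sigma_{T'}(H)$ exists and is unique.
Moreover, the right-hand side of \eqref{eq:tau} changes exactly when $H\cup g$ interlaces $V$, and it then changes from $0$ to $1$.
So \eqref{eq:tau} holds for $T'$ if $\tau_{T'}$ is the disjoint union of $\tau_T$ and the box $J_0\times\dots\times J_{d+1}$.

Order $J_i$ increasingly if $e_i=d+2-i$ is even, and decreasingly otherwise.
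Add the members of the box to $\tau_T$ along a linear extension of the product order.
It remains to show that every stage is consistent.
Only the words of sets $Z$ containing a member of the box can change.
If $Z$ has an element $z$ outside all the $J_i$, then $z$ is an endpoint of $Z$, and all letters other than the one at $z$ are equal, by \eqref{eq:tau} with $g=z$.
Otherwise $Z$ has two elements $z<z'$ in some $J_i$.
By \eqref{eq:tau} with $g=z$, the letters before $z$ are $e_i$ and those after $z'$ are $e_i+1$.
By our choice of order, the letters at $z,z'$ pass from $(0,0)$ through $(e_i,e_i+1)$ to $(1,1)$.
In all cases the word stays monotone.
\end{proof}

\subsection{An order-preserving section}

For the rest of this section, assume that $n\leq 2d+2$.
Put $m=\lceil n/2\rceil$ and $\mu=m+\frac12$, so that $m\leq d+1$ and $n-m\leq d+1$.
Let $\gamma(y)=y^-$ if $y<\mu$ and $\gamma(y)=y^+$ if $y>\mu$.
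This is an increasing bijection $[n]\to\Gamma\setminus\mu$.

\begin{proposition}\label{prop:section}
The formula $s(T)(Y)=\tau_T(\gamma(Y)\cup\mu)$ defines an order-preserving section of~$f$.
\end{proposition}
\begin{proof}
Apply this formula to any consistent family on $\Gamma$ in place of $\tau_T$.
The resulting words are subwords of monotone words, and adding one set to the family adds at most one set to the result.
So $s$ is an order-preserving map to $\B(n,d)$, by Proposition~\ref{prop:tau}.

Let $\sigma\in T$ have least element $a<\mu$ and greatest element $b>\mu$, and put $X=\sigma\setminus\{a,b\}$.
Then $\gamma(X)\cup\mu$ interlaces $\sigma$.
By \eqref{eq:tau}, an element $y\in[n]\setminus X$ blocks $X$ in $s(T)$ if and only if $|\sigma_{>\gamma(y)}|\equiv|X_{>y}|$.
This fails when $a<y<b$, and holds when $y=a$ or $y=b$.
Thus $\sigma\in f(s(T))$.
The only other possible simplices of $T$ are $[0,m]$ and $[m+1,n+1]$, since these sets have at most $d+2$ elements.
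Hence $f(s(T))=T$ by Lemma~\ref{lem:two_simplices}.
\end{proof}

\subsection{Connectedness of the fibres}

We show that each fibre has a distinguished element to which all of its other elements can be moved.

\begin{definition}
An \emph{outward step} is a pair $(k,k')$ in $[n]$ with $k>\mu$ and $k'=k+1$, or with $k<\mu$ and $k'=k-1$.
We call $U\in\B(n,d)$ \emph{normal} if, for every outward step $(k,k')$, each $d$-subset of $[n]\setminus\{k,k'\}$ which is blocked by $k$ is also blocked by~$k'$.
\end{definition}

If $k'\in Y$ and $k\notin Y$, write $Y^k=(Y\setminus k')\cup k$.
This set has smaller \emph{weight} than $Y$, where the weight of $Y$ is $\sum_{y\in Y}|y-\mu|$.
Call such a $(d+1)$-set $Y$ \emph{defective at $(k,k')$} if $Y\setminus k'$ is blocked by $k$ but not by $k'$, that is, if
\[
U(Y^k)\equiv|Y_{>k'}|\not\equiv U(Y).
\]
Thus $U$ is normal if and only if it has no defective sets.

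\begin{lemma}\label{lem:repair}
Let $U\in\B(n,d)$ and let $(k,k')$ be an outward step.
Changing $U(Y)$ for every $Y$ which is defective at $(k,k')$ gives an element of the same connected component of the same fibre of~$f$.
\end{lemma}
\begin{proof}
Take the order $\prec$ from Lemma~\ref{lem:sweep} for $K=\{k,k'\}$.
Let $X$ be the $\prec$-least set blocked by $k$ but not by $k'$, and change the value of $U$ at $Y=X\cup k'$.
We check the words which contain this letter.
In the word of $Y\cup k$, the adjacent letters at $k$ and $k'$ were different and are now equal, so the word stays monotone.
Any other such word belongs to a set $N\cup k'$ with $X\subset N$ and $k\notin N$.
The $d$-subsets of $N$ preceding $X$ are blocked by $k$, by Lemma~\ref{lem:sweep}, and hence by $k'$, by minimality.
So the subsets blocked by $k'$ still form an initial segment, and the word is monotone.

At most $d$ elements of $[n]$ lie beyond $k$ on the side of $k'$, so $\min Y<k<\max Y$.
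Since $k$ blocks $X$, Lemma~\ref{lem:flip}(2) shows that the image under $f$ is unchanged.
The sets defective at $(k,k')$ are now the previous ones other than $Y$, and we repeat.
\end{proof}

\begin{lemma}\label{lem:exists}
Every connected component of a fibre of $f$ contains a normal element.
\end{lemma}
\begin{proof}
Suppose that $U$ is not normal, and let $w$ be the least weight of a defective set.
Apply Lemma~\ref{lem:repair} to a step $(k,k')$ at which some set of weight $w$ is defective.
No value on a set of weight less than $w$ changes.
So no such set becomes defective, and nor does any set of weight $w$ whose value is unchanged.

Let $Y$ be a set of weight $w$ whose value has changed, so that now $U(Y)\equiv U(Y^k)\equiv e$, where $e=|Y_{>k'}|$.
Suppose that $Y$ is now defective at $(l,l')$.
Then $k,k',l,l'$ are distinct and $U(Y^l)\equiv|Y_{>l'}|\equiv e+1$.
Let $Y^{kl}$ be obtained by making both replacements.
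Since $Y^l$ is not defective at $(k,k')$, we have $U(Y^{kl})\not\equiv e$.
Since $Y^k$ is not defective at $(l,l')$, we have $U(Y^{kl})\not\equiv e+1$.
This is impossible.

Hence the numbers of defective sets, listed by increasing weight, have decreased lexicographically.
Repeating the process therefore leads to a normal element.
\end{proof}

\begin{lemma}\label{lem:unique}
Each fibre of $f$ contains at most one normal element.
\end{lemma}
\begin{proof}
Write $I_U(X)$ for the set of elements of $[n]$ blocking $X$ in $U$.
Let $U$ be normal, and let $(k,k')$ be an outward step with $k'\in X$ and $k\notin X$.
Directly from the definition, $k$ blocks $X$ if and only if $k'$ does not block $X^k$.
We claim that
\begin{equation}\label{eq:blockers}
k\in I_U(X)\quad\Longrightarrow\quad I_U(X)=I_U(X^k)\cup k.
\end{equation}
If not, there is $z\notin X\cup k$ with $U(X\cup z)\neq U(X^k\cup z)$.
These are adjacent letters in the word of $X\cup\{z,k\}$, so this word stays monotone when $U(X\cup z)$ is changed.
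By Lemma~\ref{lem:flip}(1), $k$ blocks $(X\cup z)\setminus k'$.
By normality, so does $k'$.
This says that $U(X^k\cup z)=U(X\cup z)$, a contradiction.

Now let $U\neq U'$ be normal with $f(U)=f(U')$, and choose $X$ of least weight with $I_U(X)\neq I_{U'}(X)$.
Suppose that $X$ is blocked in $U$ by some $z$ with $\mu<z<\max X$ or $\min X<z<\mu$.
Moving outwards from $z$ and using normality, we find an outward step $(k,k')$ with $k\in I_U(X)$ and $k'\in X$.
Then $k'\notin I_U(X^k)=I_{U'}(X^k)$, so $k\in I_{U'}(X)$, and \eqref{eq:blockers} gives $I_U(X)=I_{U'}(X)$.
So there is no such $z$.

By normality, it follows that $I_U(X)=[1,a]\cup[b,n]$ for some $0\leq a<\min X$ and $\max X<b\leq n+1$.
Thus $X\cup\{a,b\}$ is the simplex of $f(U)$ with core $X$, and it determines $I_U(X)$.
The same holds for $U'$, so $I_U(X)=I_{U'}(X)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
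The fibres are connected by Lemmas~\ref{lem:exists} and~\ref{lem:unique}.
Now apply Proposition~\ref{prop:section} and Lemma~\ref{lem:covers}.
\end{proof}

\section{Dimensions at most three}\label{sect:low}

We now let $n$ be arbitrary.
We show that $f$ is an adjoint quotient for $d=2$, and then use Theorem~\ref{thm:C} to pass to $d=3$.

\subsection{Background}

We need two properties of the second higher Bruhat orders.

\begin{fact}[{\cite[Theorem~1]{fw}}]\label{fact:fw}
In $\B(n,2)$, we have $U\leq U'$ if and only if $U\subseteq U'$.
\end{fact}

The elements of $\B(n,2)$ correspond to rhombus tilings of a $2n$-gon.
An interval is \emph{facial} if it consists of the tilings refining a fixed tiling by zonogons.
If these zonogons have sets of edge directions $Z_1,\dots,Z_r\subseteq[n]$, then the interval is isomorphic to $\prod_i\B(|Z_i|,2)$, and its endpoints differ by $\bigcup_i\binom{Z_i}{3}$.

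\begin{fact}\label{fact:mcconville}
Let $U<U'$ in $\B(n,2)$.
\begin{enumerate}
\item \cite{mcconville} If $[U,U']$ is not facial, then the open interval $(U,U')$ is contractible.
\item \cite[Theorem~3.1]{rambau_susp}, \cite[Section~6]{reiner} If it is facial, then $(U,U')$ is homotopy equivalent to a sphere of dimension $\sum_i(|Z_i|-2)-2$.
\end{enumerate}
\end{fact}

\subsection{Dimension two}

Surjectivity for $d=2$ is due to Thomas, who also studied the extremal elements of the fibres \cite[Section~6]{thomas}.
We need the least elements of the fibres to depend monotonically on the triangulation, so we construct them explicitly.

\begin{theorem}\label{thm:two}
If $d\leq 2$, then $f$ is an adjoint quotient.
In particular, it has an order-preserving section and is a contraction.
\end{theorem}
\begin{proof}
Each fibre of an adjoint quotient has a least element, so the second claim follows from the first by Lemma~\ref{lem:covers}.
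For $d=1$, the map is a lattice quotient \cite{reading}, and hence an adjoint quotient by Remark~\ref{rem:gw}.

Let $d=2$ and $T\in\St(n+2,3)$.
We write sets as increasing tuples, and define $S=s(T)$ by
\[
S(i,j,k)=\tau_T(i^-,j^-,j^+,k^+).
\]
For $(a,x,y,b)\in T$, formula \eqref{eq:tau} gives
\begin{align}
S(i,y,k)&=[k<b] &&\text{if }a<i\leq x\text{ and }y<k,\label{eq:s1}\\
S(i,x,k)&=[a<i] &&\text{if }i<x\text{ and }y\leq k<b,\label{eq:s2}\\
S(x,j,y)&=0 &&\text{if }x<j<y.\label{eq:s3}
\end{align}
Every value $S(i,j,k)$ is computed by \eqref{eq:s1} using $\sigma_T(i^-,j^-,j^+)$, and by \eqref{eq:s2} using $\sigma_T(j^-,j^+,k^+)$.

We first show that $S$ is consistent.
Let $i<j<k<l$.
By \eqref{eq:s1}, $S(i,j,l)=1$ implies $S(i,j,k)=1$.
By \eqref{eq:s2}, $S(i,k,l)=1$ implies $S(j,k,l)=1$.
So the word of $(i,j,k,l)$ is monotone if either end letter is $0$.
If both end letters are $1$, then $T$ has simplices $(a,j,y,b)$ and $(a',x,k,b')$ with
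\[
a<i,\qquad y\leq k<b,\qquad a'<j\leq x,\qquad l<b'.
\]
A triangle and an edge whose vertices alternate cross in $C(n+2,3)$, so they cannot both be faces of $T$.
If $b\leq l$, then $(a',k,b')$ and $(j,b)$ alternate.
If $a'\geq i$, then $(a,j,b)$ and $(a',k)$ alternate.
Hence $b>l$ and $a'<i$, and \eqref{eq:s2} and \eqref{eq:s1} give $S(i,j,l)=S(i,k,l)=1$.

By \eqref{eq:s1}--\eqref{eq:s3}, for $(a,x,y,b)\in T$ the elements blocking $(x,y)$ in $S$ are those which are at most $a$ or at least $b$.
So $T\subseteq f(S)$, and therefore $T=f(S)$.
The section $s$ is order-preserving by Proposition~\ref{prop:tau} and Fact~\ref{fact:fw}.

Finally, suppose that $T=f(U)$ and $(i,j,k)\in S$.
By \eqref{eq:s1}, there is $(a,x,j,b)\in T$ with $a<i\leq x$ and $k<b$.
As $k$ does not block $(x,j)$ in $U$, we have $(x,j,k)\in U$.
If $i<x$, then likewise $(i,x,j)\in U$, and consistency gives $(i,j,k)\in U$.
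Thus $sf(U)\subseteq U$, and $sf(U)\leq U$ by Fact~\ref{fact:fw}.
The condition on covering relations holds by Proposition~\ref{prop:f}.
\end{proof}

\subsection{Dimension three}

We verify the remaining hypotheses of Theorem~\ref{thm:C} in two lemmas.

\begin{lemma}\label{lem:alpha}
The poset $\B(n,2)$ is polygon-connected, and $\alpha\colon\MC(\B(n,2))\to\B(n,3)$ sends chains related by a polygon move to comparable elements.
\end{lemma}
\begin{proof}
Suppose that $(U,U')$ is non-empty and disconnected.
By Fact~\ref{fact:mcconville}, $[U,U']$ is facial, and the zonogons other than rhombi are either two hexagons or one octagon.
So $[U,U']$ is isomorphic to $\B(3,2)^2$ or to $\B(4,2)$.
Both are polygons, and Lemma~\ref{lem:criterion} applies.

Every polygon has disconnected interior, and so is of one of these two kinds.
A move across the first kind swaps two adjacent terms of an admissible order, which cannot reverse the four triples in a $4$-set.
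A move across the second kind reverses four consecutive terms, namely the triples in some $4$-set $Z$.
Any other $4$-set contains at most one of these.
So the two inversion sets differ in at most one element.
\end{proof}

\begin{lemma}\label{lem:beta}
The fibres of $\beta\colon\MC(\St(n+2,3))\to\St(n+2,4)$ are connected by polygon moves, and every covering relation of $\St(n+2,4)$ is the image of a polygon move.
\end{lemma}
\begin{proof}
We use Fact~\ref{fact:rambau} throughout.
Any two linear extensions of $T\in\St(n+2,4)$ are related by swaps of adjacent incomparable simplices $\sigma,\sigma'$, and such simplices have no common facet.
Consider the interval of $\St(n+2,3)$ spanned by these two flips.
Replacing them by any maximal chain of the interval gives a triangulation containing $T\setminus\{\sigma,\sigma'\}$, which is $T$ by Lemma~\ref{lem:two_simplices}.
So the interval has just two maximal chains, both of length two, and the swap is a polygon move.

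Now let $T\lessdot T'$ be the flip at $V=\{v_0<\dots<v_5\}$, and write $V_i=V\setminus v_i$.
Then $T$ contains $V_5\to V_3\to V_1$ and $T'$ contains $V_0\to V_2\to V_4$.
The boundary facets of $\conv V$ are the sets $V_o\cap V_e$ with $o$ odd and $e$ even.
Such a set is an upper facet of both $V_o$ and $V_e$ if $o<e$, and a lower facet of both otherwise.

Suppose that a directed path in $T$ leaves $\conv V$ through $V_o\cap V_e$ and next enters it through $V_{o'}\cap V_{e'}$.
Then $o<e$ and $e'<o'$.
Acyclicity in $T$ gives $o'<o$.
The part of the path outside $\conv V$ also joins $V_e$ to $V_{e'}$ in $T'$, so acyclicity there gives $e<e'$.
These four inequalities are contradictory.

Hence $T$ has a linear extension in which $V_5,V_3,V_1$ are consecutive.
Replacing them by $V_0,V_2,V_4$ gives a linear extension of $T'$.
The flips of any maximal chain of the interval spanned by these three steps triangulate $\conv V$.
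So this interval has only the two maximal chains just described.
They share no interior element, since otherwise they could be combined into a third.
The interval is therefore a polygon.
\end{proof}

\begin{theorem}\label{thm:three}
The map $f\colon\B(n,3)\to\St(n+2,4)$ is a contraction for every~$n$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:C} to $q=f\colon\B(n,2)\to\St(n+2,3)$.
Its hypotheses hold by Proposition~\ref{prop:f}, Theorem~\ref{thm:two}, and Lemmas~\ref{lem:alpha} and~\ref{lem:beta}.
\end{proof}

\section{Counterexamples}\label{sect:counter}

We finish by showing that none of the ranges above can be enlarged.
Let $n\geq 2d+3$.
We translate the ground set so that it becomes $[-d-1,n-d-2]$, which contains $[-d-1,d+1]$.
The extra vertices are now $-d-2$ and $n-d-1$.

\subsection{A triangulation which does not lift}

Assume that $d\geq 4$.
Define weakly increasing functions $\nu$ on $\mathbb{Z}$ and $\omega$ on $[-2,d]$ by
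\[
\nu(y)=\begin{cases}0&\text{if }y\leq-3,\\ \tfrac12&\text{if }-2\leq y\leq 0,\\ 1&\text{if }y\geq 1,\end{cases}
\qquad\qquad
\omega(y)=\begin{cases}0&\text{if }y\leq-1,\\ 1&\text{if }0\leq y\leq 2,\\ 2&\text{if }y\geq 3.\end{cases}
\]
Write $\nu(Y)=\sum_{y\in Y}\nu(y)$.
Let $\mathcal{R}$ consist of the $(d+1)$-sets $[-2,d]\setminus\{y,y'\}$ with $\omega(y)+\omega(y')\in\{1,2\}$.
Define a family $U$ of $(d+1)$-sets by
\[
U(Y)\equiv\begin{cases}
\lfloor\nu(Y)\rfloor+1&\text{if }\max Y\leq d-2,\\
d+[Y\in\mathcal{R}]&\text{if }d-1\leq\max Y\leq d+1,\\
0&\text{if }\max Y\geq d+2.
\end{cases}
\]

\begin{lemma}\label{lem:consistent}
The family $U$ is consistent.
\end{lemma}
\begin{proof}
Let $Z$ be a $(d+2)$-set.
If $\max Z\geq d+2$, then all letters of its word other than the last are $0$.
If $\max Z\leq d-2$, then $\lfloor\nu(Z)-\nu(z)\rfloor$ is weakly decreasing in $z$ and takes at most two values.
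In both cases the word is monotone.

Suppose that $Z=[-2,d]\setminus y$.
The formula $U(Y)\equiv d+[Y\in\mathcal{R}]$ holds for all $Y\subseteq[-2,d]$.
Indeed, the only set to check is $[-2,d-2]$, which is not in $\mathcal{R}$ and has $\nu=d-\frac12$.
As $z$ increases, $\omega(y)+\omega(z)$ increases weakly within $\{0,1,2\}$, $\{1,2,3\}$, or $\{2,3,4\}$.
So its membership of $\{1,2\}$ changes at most once.

In the remaining case, $d-1\leq\max Z\leq d+1$ and $Z\not\subseteq[-2,d]$.
All interior letters are then $d$, so it suffices to show that the end letters are not both $d+1$.
Suppose that they are.
Then $Z\setminus\min Z\in\mathcal{R}$, and so $\min Z\leq-3$.
Hence $Z\setminus\max Z\notin\mathcal{R}$, so this set must have maximum at most $d-2$.
It follows that $Z\setminus\min Z$ omits $d-1$ or $d$.
Since $d\geq4$, this element has $\omega=2$, so the other element of $[-2,d]$ omitted is $-2$ or $-1$.
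Thus $Z\setminus\max Z$ consists of $\min Z$, one of $-2$ and $-1$, and $[0,d-2]$.
It has $\nu=d-1$, so its letter is $d$, a contradiction.
\end{proof}

Now put
\[
Y_t=[t-d-1,t]\setminus 0\quad(0\leq t\leq d+1),
\qquad
Z_t=[t-d-2,t]\setminus 0\quad(1\leq t\leq d+1).
\]
Thus $Y_0=[-d-1,-1]$ and $Y_{d+1}=[1,d+1]$, while $Z_t\setminus\max Z_t=Y_{t-1}$ and $Z_t\setminus\min Z_t=Y_t$.
Let
\[
X_t=\begin{cases}Z_t\setminus\{-2,-1\}&\text{if }1\leq t\leq d-1,\\ Z_t\setminus\{1,2\}&\text{if }t\in\{d,d+1\}.\end{cases}
\]

\begin{lemma}\label{lem:triangulation}
There is a triangulation $T\in\St(n+2,d+1)$ which contains the simplices $[-d-2,0]\setminus\{-1\}$ and $[0,d+2]\setminus\{1\}$, and a simplex with core $X_t$ for each $t\in[1,d+1]$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:consistent} and Proposition~\ref{prop:f}, $f(U)$ is a triangulation.
We first show that each $X_t$ is a core in it.
The elements $y\notin X_t$ between $\min X_t$ and $\max X_t$, and the relevant values, are as follows.
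\[
\begin{array}{c|c|c|c|c}
t&X_t&y&U(X_t\cup y)&|(X_t)_{>y}|\\\hline
t\leq d-2&[t-d-2,-3]\cup[1,t]&-2,-1,0&t+1&t\\
d-1&\{-3\}\cup[1,d-1]&-2,-1,0&d&d-1\\
d&\{-2,-1\}\cup[3,d]&0,1,2&d+1&d-2\\
d+1&\{-1\}\cup[3,d+1]&0,1,2&d&d-1
\end{array}
\]
The last two columns have opposite parities, so no such $y$ blocks~$X_t$.

If $X$ is a $d$-subset of $Y_0$, then $\nu(X\cup0)\in\{1,\frac32\}$, so $U(X\cup0)\equiv0$ and $0$ blocks $X$.
So does the extra vertex $-d-2$.
If $X$ is a $d$-subset of $Y_{d+1}$, then $X\cup0\notin\mathcal{R}$, so $U(X\cup0)\equiv d$ and $0$ blocks $X$.
So does $d+2$, either as an extra vertex or by the last case in the definition of $U$.
By Lemma~\ref{lem:local}, $f(U)$ admits flips at both $[-d-2,0]$ and $[0,d+2]$.

These flips involve disjoint sets of simplices.
Neither affects a simplex with core $X_t$, since this has both positive and negative vertices.
We may therefore choose the triangulations of $\conv[-d-2,0]$ and $\conv[0,d+2]$ independently, and we choose those containing the two stated simplices.
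\end{proof}

\begin{theorem}\label{thm:counter}
If $d\geq4$ and $n\geq2d+3$, then $f\colon\B(n,d)\to\St(n+2,d+1)$ is not surjective.
\end{theorem}
\begin{proof}
Suppose that $f(W)=T$, with $T$ as in Lemma~\ref{lem:triangulation}.
In $W$, the element $-1$ does not block $[-d-1,-2]$, and $1$ does not block $[2,d+1]$.
Hence
\begin{equation}\label{eq:ends}
W(Y_0)\equiv1\qquad\text{and}\qquad W(Y_{d+1})\equiv d+1.
\end{equation}
For $t\leq d-1$, the element $-2$ does not block $X_t$, so $W(Z_t\setminus\{-1\})\equiv t+1$.
For $t\geq d$, the element $2$ does not block $X_t$, so $W(Z_t\setminus\{1\})\equiv t+1$.
In each case, the word of $Z_t$ has an interior letter equal to $t+1$.

The end letters of this word are $W(Y_t)$ and $W(Y_{t-1})$.
Since it is monotone, $W(Y_{t-1})\equiv t$ implies $W(Y_t)\equiv t+1$.
Starting from $W(Y_0)\equiv1$, we obtain $W(Y_{d+1})\equiv d+2$, contradicting \eqref{eq:ends}.
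\end{proof}

\begin{example}
For $d=4$ and $n=11$, the triangulation $T$ of $C(13,5)$ has vertex set $[-6,6]$.
It contains $\{-6,-5,-4,-3,-2,0\}$ and $\{0,2,3,4,5,6\}$, and simplices with cores
\[
\{-5,-4,-3,1\},\quad\{-4,-3,1,2\},\quad\{-3,1,2,3\},\quad\{-2,-1,3,4\},\quad\{-1,3,4,5\}.
\]
The first simplex and these five cores force a preimage to take the values $1,0,1,0,1,0$ on $Y_0,\dots,Y_5$.
The second simplex forces the value $1$ on~$Y_5$.
\end{example}

\subsection{A relation which does not lift}

In dimension three, a shorter chain of implications can be split between two comparable triangulations.

\begin{theorem}\label{thm:relation}
If $n\geq9$, then $f\colon\B(n,3)\to\St(n+2,4)$ is not a quotient by a weak order congruence.
\end{theorem}
\begin{proof}
The ground set contains $[-4,4]$.
A consistent family on a subinterval is consistent on the whole ground set, since each new word has at most one non-zero letter, and that letter is at an end.
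For a consistent family $A$ on $[-4,4]$, let $A^\dagger=\{Y\in\binom{[-4,4]}{4}\mid -Y\notin A\}$.
This is an order-reversing involution.
Within $[-4,4]$, an element $y$ blocks $X$ in $A^\dagger$ if and only if $-y$ blocks $-X$ in~$A$.

Let $A$ consist of $[-4,-1]$ and all $4$-subsets of $[-3,2]$ other than
\[
\{-2,0,1,2\},\qquad\{-1,0,1,2\},\qquad\{-3,-2,-1,z\}\ \text{ for }z\in\{0,1,2\}.
\]
The word of $[-3,2]\setminus y$ is $00111$ for $y=-3$, is $01111$ for $y\in\{-2,-1\}$, and is $11100$ for $y\in\{0,1,2\}$.
The words involving $[-4,-1]$ are all $00001$.
So $A$ is consistent.
We show that $f(A)\leq f(A^\dagger)$, and that this relation does not lift.
Put $M=\{-2,-1,1,2\}$.

Apply Lemma~\ref{lem:sweep} on the ground set $[-4,2]$ with $K=\{-4\}$.
Here $-4$ blocks $X$ if and only if $X\cup\{-4\}$ belongs to the family.
By repeatedly taking the $\prec$-least unblocked $X$, we can add to $A$, one at a time and preserving consistency, all $4$-subsets of $[-4,2]$ containing $-4$.
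Next add $\{-3,-2,-1,z\}$ for $z=2,1,0$ in turn.
The three words $11100$ pass through $11110$ to $11111$, and the words of $5$-subsets of $[-4,2]$ containing $-4$ have all letters but the first equal to $1$.
Hence
\[
A\leq A_1:=\binom{[-4,2]}{4}\setminus\bigl\{\{-2,0,1,2\},\{-1,0,1,2\}\bigr\},
\qquad\text{and so}\qquad A_1^\dagger\leq A^\dagger.
\]

The families $A_1$, $A_2:=A_1\setminus\{M\}$, and $A_1^\dagger$ are order ideals for the componentwise order on increasing $4$-tuples.
Such ideals are consistent, and so nested ones are comparable in $\B(n,3)$.
The only members of $A_2$ inside $[-2,2]$ are $\{-2,-1,0,1\}$ and $\{-2,-1,0,2\}$, whose negatives are not in $A_1$.
Thus $A_2\subseteq A_1^\dagger$.
Moreover, $0$ blocks $\{-2,-1,1\}\subset M$ in $A_2$, so $f(A_1)=f(A_2)$ by Lemma~\ref{lem:flip}(2).
Therefore
\[
f(A)\leq f(A_1)=f(A_2)\leq f(A_1^\dagger)\leq f(A^\dagger).
\]

Now let $f(W)=f(A)$.
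In $A$, the set $\{-4,-3,-2\}$ is not blocked by $-1$, and neither $\{-4,-3,1\}$ nor $\{-3,1,2\}$ is blocked by any of $-2,-1,0$.
These statements can be read off from the simplices of $f(A)$ with these three cores, so they also hold in $W$.
In particular,
\[
W(\{-4,-3,-2,-1\})=1,\qquad W(\{-4,-3,-2,1\})=0,\qquad W(\{-3,-2,1,2\})=1.
\]
The word of $\{-4,-3,-2,-1,1\}$ forces $W(\{-3,-2,-1,1\})=0$.
The word of $\{-3,-2,-1,1,2\}$ then forces $M\in W$.
Since $M=-M$, the same argument, with elements negated and letters complemented, shows that $M\notin W'$ whenever $f(W')=f(A^\dagger)$.
So $f(A)\neq f(A^\dagger)$, and no preimage of $f(A)$ lies below a preimage of $f(A^\dagger)$.
\end{proof}

\subsection{Conclusion}

It remains to put the cases together.

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
In both theorems, (1) implies (2) by definition.
For Theorem~\ref{thm:A}, (2) implies (3) by Theorem~\ref{thm:counter}, and (3) implies (1) by Theorems~\ref{thm:small}, \ref{thm:two}, and~\ref{thm:three}.
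For Theorem~\ref{thm:B}, (2) implies (3) by Theorems~\ref{thm:counter} and~\ref{thm:relation}, and (3) implies (1) by Theorems~\ref{thm:small} and~\ref{thm:two}.
\end{proof}

Where $f$ is not surjective, our results leave the following open.

\begin{problem}
Let $d\geq4$ and $n\geq2d+3$.
Which triangulations lie in the image of $f$?
Is every non-empty fibre connected?
\end{problem}

\end{document}
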